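\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{con}[prop]{Construction}

\begin{document}

\title[Cluster-permutohedra as coset posets]{Cluster-permutohedra as coset posets: a short proof of a theorem of Ayzenberg and Buchstaber}
\author{Claude}
\date{Autonomous unpublished manuscript}
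\keywords{cluster-permutohedron, graphicahedron, coset poset, core of a poset, isospectral matrices, torus action}
\subjclass[2020]{Primary: 57S12, 05E18; Secondary: 06A07, 06A15, 20B35}

\begin{abstract}
Ayzenberg and Buchstaber identified the face poset of a manifold of sparse isospectral Hermitian matrices with the cluster-permutohedron of a graph, and showed that the proper skeleta of this poset are the cores of the skeleta of the graphicahedron. We give a short proof of their theorem in full. The cluster-permutohedron is treated as a family of subsets of the symmetric group, ordered by inclusion. A face is then matched with its set of fixed points, and the statement about cores needs no lattice theory.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Fix a connected simple graph $\Gamma$ on $[n]=\{1,\ldots,n\}$. We identify an edge $\{i,j\}$ with the transposition $(i\,j)$, so the edge set $E$ is a subset of the symmetric group $\Sigma_n$. The graph determines the following objects.
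\begin{enumerate}
\item The Cayley graph $\Cayley_\Gamma$, with vertices $p\in\Sigma_n$ and edges $\{p,pe\}$, $e\in E$.
\item The \emph{graphicahedron} $\Gr_\Gamma$, a poset due to Araujo-Pardo, Del R\'{\i}o-Francos, L\'opez-Dudet, Oliveros, and Schulte~\cite{Graphicahedron}.
\item The \emph{cluster-permutohedron} $\Cl_\Gamma$, a poset due to Ayzenberg and Buchstaber~\cite{ABarrow}.
\item The space $M_{\Gamma,\lambda}$ of Hermitian matrices with spectrum $\lambda$ whose off-diagonal entries vanish outside $E$. Diagonal unitary matrices act on it by conjugation.
\end{enumerate}

When $\Gamma$ is a path, both posets describe the permutohedron, and the link with tridiagonal matrices goes back to Tomei~\cite{Tomei}. Trees were considered in~\cite{ABarrow}. The general case is the main theorem of~\cite{AB}, which was applied to diagonalization algorithms in~\cite{AS}.

\begin{thm}[{Ayzenberg--Buchstaber~\cite[Thm.~1]{AB}}]\label{thmMain}
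Let $\lambda$ be generic, and let $g$ be the girth of $\Gamma$, with $g=\infty$ for a tree.
\begin{enumerate}
\item The faces of the torus action on $M_{\Gamma,\lambda}$ form a poset isomorphic to $\Cl_\Gamma$.
\item The poset $\Cl_\Gamma$ is locally geometric and has $\Cayley_\Gamma$ as its $1$-skeleton. If $\rk x=0$, then $(\Cl_\Gamma)_{\geqslant x}$ is isomorphic to the lattice of flats of the graphical matroid of $\Gamma$.
\item There is a skeleton-preserving Galois connection between $\Cl_\Gamma$ and $\Gr_\Gamma$. For $r<\rk\Cl_\Gamma$, the core of $(\Gr_\Gamma)_r$ is $(\Cl_\Gamma)_r$.
\item One has $(\Cl_\Gamma)_{g-2}\cong(\Gr_\Gamma)_{g-2}$. For a tree, $\Cl_\Gamma\cong\Gr_\Gamma$ canonically.
\item The action on $M_{\Gamma,\lambda}$ is $(g-1)$-independent.
\end{enumerate}
\end{thm}

Our aim is a simpler proof. An element of $\Cl_\Gamma$ is defined as a partition of $[n]$ together with a coset in $\Sigma_n$, and the proof in~\cite{AB} is organized around the lattice of these partitions. We discard the partition and keep the coset:
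\begin{equation}\label{eqModel}
\Cl_\Gamma=\{\,p\gen{W}\mid p\in\Sigma_n,\ W\subseteq E\,\},\quad\text{ordered by inclusion}.
\end{equation}
Here $\gen{W}$ is the subgroup generated by $W$. The isomorphism in item~1 now sends a face to its set of fixed points, and the stabilizers of points need not be classified. Item~2 is read off from~\eqref{eqModel}. The Galois connection says that a subgroup contains $\gen{W}$ exactly when it contains $W$.

The largest saving concerns cores. In~\cite{AB} one shows that the proper part of a geometric lattice is a core, transfers this to truncated upper ideals of $\Cl_\Gamma$, and treats atoms separately by means of the $1$-skeleton, which is itself obtained from the torus action. We replace this chain by two observations: a coset is the union of its points, and no proper subgroup contains all of $E$. Finally, we prove item~5 without computing the tangent spaces of $M_{\Gamma,\lambda}$.

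Several ingredients are borrowed. Posets of cosets were studied by Abels--Holz~\cite{AH} and Brown~\cite{Brown}. It is noted in~\cite[\S4]{Graphicahedron} that the order of $\Gr_\Gamma$ is inclusion of cosets for trees, though not for general graphs. For a complete graph, \eqref{eqModel} is the type A parabolic coset poset of Douvropoulos and Josuat-Verg\`es~\cite[\S2]{DJV}, and we find upper ideals as they do. Recovering faces from a GKM graph is discussed in general in~\cite[\S5]{AC}. From~\cite{AB} we keep the two elementary facts behind Lemma~\ref{lemComponents} (see Lemma~2.36 and the proof of Proposition~3.1 there), the maps of the Galois connection, the folklore deletion of upbeats from the top down (Lemma~2.8 there), and the use of short cycles in items~4 and~5. All of these steps are proved below.

Section~\ref{secDefs} explains the terms in Theorem~\ref{thmMain}. The whole proof is in Section~\ref{secProof}.

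\section{Definitions}\label{secDefs}

The definitions are those of~\cite{AB}, up to notation.

\subsection{Posets}

All posets are finite. A \emph{geometric lattice} is a graded lattice with submodular rank function in which each element is a join of atoms. The flats of a matroid form a geometric lattice, and so does any interval of this lattice~\cite[Ch.~1 and~3]{Oxley}. A poset $P$ is \emph{locally geometric} if it has a greatest element and all its upper ideals $P_{\geqslant x}$ are geometric lattices.

Monotone maps $\pi\colon P\to Q$ and $\iota\colon Q\to P$ form a \emph{Galois connection} if $\pi(x)\leqslant y\Leftrightarrow x\leqslant\iota(y)$.

\begin{defin}
An \emph{upbeat} is an element with exactly one upper cover, and a \emph{downbeat} is an element with exactly one lower cover. A \emph{core} of $P$ is a subposet which has no upbeats or downbeats and is reached from $P$ by deleting such elements one at a time. It is unique up to isomorphism~\cite{Stong}.
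\end{defin}

\subsection{Posets related to a graph}

\begin{con}\label{conClusterings}
A \emph{clustering} is a partition $\Ca$ of $[n]$ whose parts, the \emph{clusters}, induce connected subgraphs of $\Gamma$. Its rank is $\rk\Ca=n-|\Ca|$. Ordered by refinement, the clusterings form the lattice of flats $\La_\Gamma$ of the graphical matroid; the flat of $\Ca$ is the set of edges lying inside clusters. For $W\subseteq E$, let $\Ca(W)$ be the clustering into the components of the graph $([n],W)$. Let $\Sigma_\Ca\subseteq\Sigma_n$ be the group of permutations preserving each cluster of $\Ca$.
\end{con}

\begin{defin}
The \emph{cluster-permutohedron} and the \emph{graphicahedron} are
\[
\Cl_\Gamma=\{(\Ca,p\Sigma_\Ca)\mid \Ca\in\La_\Gamma,\ p\in\Sigma_n\},\qquad
\Gr_\Gamma=\{(W,p\Sigma_{\Ca(W)})\mid W\subseteq E,\ p\in\Sigma_n\}.
\]
Pairs are compared componentwise: clusterings by refinement, edge sets and cosets by inclusion. The poset $\Cl_\Gamma$ is graded by $\rk\Ca$. The \emph{skeleta} $(\Cl_\Gamma)_r$ and $(\Gr_\Gamma)_r$ are given by the conditions $\rk\Ca\leqslant r$ and $\rk\Ca(W)\leqslant r$ respectively.
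\end{defin}

\subsection{Toric topology}

Let a compact torus $T$ act smoothly on a closed manifold $M$ with finitely many fixed points. A \emph{face submanifold} is a connected component of $M^H$ that meets $M^T$, where $H\subseteq T$ is any subtorus. The \emph{face poset} consists of the face submanifolds, ordered by inclusion. The rank of a face submanifold is the codimension in $T$ of the subgroup fixing it pointwise.

The tangent space at a fixed point is a sum of real planes $V(\alpha)\cong\mathbb{C}$, on which $T$ acts by nontrivial characters $\alpha$. These \emph{weights} are defined up to sign. The action is \emph{$k$-independent} if at each fixed point every family of at most $k$ weights is linearly independent over $\mathbb{Q}$.

\subsection{Isospectral matrix manifolds}

\begin{con}
Fix distinct real numbers $\lambda_1,\ldots,\lambda_n$. For $W\subseteq E$, let $\Ha_W$ be the real vector space of Hermitian matrices $(a_{ij})$ with $a_{ij}=0$ whenever $i\neq j$ and $(i\,j)\notin W$. Let $M_W\subset\Ha_W$ consist of the matrices with spectrum $\lambda$, and put $M=M_{\Gamma,\lambda}=M_E$. The spectrum is \emph{generic} if $M$ is a smooth submanifold of $\Ha_E$. Conjugation by $t=\diag(t_1,\ldots,t_n)\in T^n$ is given by
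\begin{equation}\label{eqAction}
a_{ij}\mapsto t_it_j^{-1}a_{ij}.
\end{equation}
Its fixed points in $M$ are the matrices $A_p=\diag(\lambda_{p(1)},\ldots,\lambda_{p(n)})$, $p\in\Sigma_n$. Scalars act trivially. Dividing by them affects neither the faces nor the independence of weights, so we work with $T^n$.
\end{con}

\section{The proof of Theorem~\ref{thmMain}}\label{secProof}

We first describe the cosets $p\gen{W}$ in two ways, and then prove the five items in order.

\begin{lem}\label{lemCosets}
For every $W\subseteq E$ one has $\gen{W}=\Sigma_{\Ca(W)}$. Forgetting the clustering identifies $\Cl_\Gamma$ with the poset~\eqref{eqModel}.
\end{lem}

\begin{proof}
Clearly $\gen{W}\subseteq\Sigma_{\Ca(W)}$. Since $(i\,k)=(i\,j)(j\,k)(i\,j)$ for distinct $i,j,k$, the group $\gen{W}$ contains the transposition of any two vertices joined by a path in $W$. These transpositions generate $\Sigma_{\Ca(W)}$.

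Every clustering $\Ca$ equals $\Ca(E\cap\Sigma_\Ca)$, so the cosets that occur are those of~\eqref{eqModel}. An inclusion $p\Sigma_\Ca\subseteq q\Sigma_{\Ca'}$ forces $\Sigma_\Ca\subseteq\Sigma_{\Ca'}$. Passing to orbits, we see that $\Ca$ refines $\Ca'$. Thus the cosets alone determine the elements and their order.
\end{proof}

From now on, an element of $\Cl_\Gamma$ is a set $S=pG$, where $G$ is an \emph{edge subgroup}, that is, a subgroup generated by a subset of $E$. Its rank is $n$ minus the number of orbits of $G$ on $[n]$. The set $S$ determines $G=S^{-1}S$, and we put $E_S=E\cap G$. Then
\begin{equation}\label{eqES}
S=p\gen{E_S}\ \text{ for every }p\in S,\qquad\text{and}\qquad S\subseteq S'\ \Rightarrow\ E_S\subseteq E_{S'}.
\end{equation}
The elements of $\Gr_\Gamma$ are the pairs $(W,S)$ with $S=p\gen{W}$. For such a pair, $W\subseteq E_S$.

\begin{lem}\label{lemComponents}
The matrices $A_p$ and $A_q$ lie in the same connected component of $M_W$ if and only if $q\in p\gen{W}$.
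\end{lem}

\begin{proof}
Let $e=(i\,j)\in W$, and let $R_\theta$ rotate the $(i,j)$ coordinate plane through the angle $\theta$. For any $p$, the path $R_\theta A_pR_\theta^{-1}$, $0\leqslant\theta\leqslant\pi/2$, joins $A_p$ to $A_{pe}$ inside $M_W$. Concatenating such paths proves sufficiency.

The matrices in $M_W$ are block diagonal, with one block for each $V\in\Ca(W)$. The characteristic polynomial of a block varies continuously and divides $\prod_k(z-\lambda_k)$, so it is constant on components. If $A_p$ and $A_q$ share a component, then $p(V)=q(V)$ for all $V$, because the $\lambda_k$ are distinct. Hence $p^{-1}q\in\Sigma_{\Ca(W)}=\gen{W}$.
\end{proof}

\begin{prop}\label{propFaces}
The map $X\mapsto\{p\mid A_p\in X\}$ is an isomorphism from the face poset of $M$ onto $\Cl_\Gamma$.
\end{prop}

\begin{proof}
For a subtorus $H$, let $Z_H\subseteq\Sigma_n$ be the group of coordinate permutations fixing $H$ pointwise. By~\eqref{eqAction}, $M^H=M_{E\cap Z_H}$. This equals $M_{E\cap G}$ for the edge subgroup $G=\gen{E\cap Z_H}\subseteq Z_H$. Every edge subgroup $G$ arises in this way: take for $H$ the torus of all $t$ that are constant on the orbits of $G$.

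Hence the face submanifolds are exactly the sets $X_S$, $S\in\Cl_\Gamma$, where $X_S$ is the component of $M_{E_S}$ containing $A_p$ for some $p\in S$. By Lemma~\ref{lemComponents} and~\eqref{eqES}, the choice of $p$ is immaterial and $\{q\mid A_q\in X_S\}=S$. So $X_S\subseteq X_{S'}$ implies $S\subseteq S'$. Conversely, if $S\subseteq S'$, then $X_S$ is a connected subset of $M_{E_{S'}}$ meeting the component $X_{S'}$, whence $X_S\subseteq X_{S'}$.
\end{proof}

The ranks agree as well. The paths in Lemma~\ref{lemComponents} show that no entry $a_{ij}$ with $(i\,j)\in E_S$ vanishes identically on $X_S$. So $t$ fixes $X_S$ pointwise exactly when it is constant on the orbits of $\gen{E_S}$.

\begin{prop}\label{propLocal}
The poset $\Cl_\Gamma$ is locally geometric, its upper ideals at elements of rank $0$ are isomorphic to $\La_\Gamma$, and its $1$-skeleton is $\Cayley_\Gamma$.
\end{prop}

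\begin{proof}
The greatest element is $\gen{E}=\Sigma_n$. The elements containing $p\Sigma_\Ca$ are the cosets $p\Sigma_{\Ca'}$ with $\Ca'\geqslant\Ca$. They form a copy of the geometric lattice $(\La_\Gamma)_{\geqslant\Ca}$, which is all of $\La_\Gamma$ when $\rk\Ca=0$. The elements of ranks $0$ and $1$ are the sets $\{p\}$ and $\{p,pe\}$ with $e\in E$, that is, the vertices and edges of $\Cayley_\Gamma$.
\end{proof}

\begin{prop}\label{propCore}
The maps $\pi(W,S)=S$ and $\iota(S)=(E_S,S)$ form a skeleton-preserving Galois connection, and $\iota\colon\Cl_\Gamma\to\Gr_\Gamma$ is an order embedding. For $r<\rk\Cl_\Gamma$, it identifies $(\Cl_\Gamma)_r$ with the core of $(\Gr_\Gamma)_r$.
\end{prop}

\begin{proof}
By~\eqref{eqES} and the inclusion $W\subseteq E_S$, both maps are monotone and
\begin{equation}\label{eqGalois}
S\subseteq S'\iff (W,S)\leqslant(E_{S'},S').
\end{equation}
This is the Galois connection. It preserves skeleta since $\rk\Ca(W)=\rk S$, and $\iota$ is an order embedding since $\pi\iota$ is the identity.

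Delete from $(\Gr_\Gamma)_r$ the pairs $(W,S)$ with $W\neq E_S$, in order of nonincreasing $|W|$. When the turn of $(W,S)$ comes, all remaining elements strictly above it are in the image of $\iota$, because their edge sets are larger. By~\eqref{eqGalois}, $\iota(S)$ is the least of them. So each deletion removes an upbeat, and we end with a copy of $(\Cl_\Gamma)_r$. It remains to show that no element $S=pG$ of this poset is a downbeat or an upbeat.

A unique lower cover of $S$ would contain every singleton of $S$. This is impossible for a proper subset of $S$.

Suppose that $S$ has a unique upper cover $pG'$ in $(\Cl_\Gamma)_r$. Then $\rk S<r$. Any $e\in E\setminus G$ joins two different orbits of $G$, by Lemma~\ref{lemCosets}. So $p\gen{G,e}$ has rank $\rk S+1\leqslant r$ and covers $S$, which gives $e\in G'$. Thus $G'$ contains all of $E$, and $\rk pG'=\rk\Cl_\Gamma>r$, a contradiction.
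\end{proof}

\begin{prop}\label{propGirth}
The embedding $\iota$ maps $(\Cl_\Gamma)_{g-2}$ onto $(\Gr_\Gamma)_{g-2}$. For a tree, it maps $\Cl_\Gamma$ onto $\Gr_\Gamma$.
\end{prop}

\begin{proof}
If $(W,S)$ is not in the image of $\iota$, then some edge $e\notin W$ lies in $\gen{W}$. Its ends are joined by a path in $W$, which forms a cycle with $e$. So $\Gamma$ is not a tree, some cluster of $\Ca(W)$ has at least $g$ vertices, and $\rk\Ca(W)\geqslant g-1$.
\end{proof}

\begin{prop}\label{propIndependent}
The action on $M$ is $(g-1)$-independent.
\end{prop}

\begin{proof}
The action~\eqref{eqAction} is linear. Hence the tangent space of $M$ at a fixed point is a subrepresentation of
\[
\Ha_E\cong\mathbb{R}^n\oplus\bigoplus_{(i\,j)\in E}V(\epsilon_i-\epsilon_j),
\]
where $\epsilon_i(t)=t_i$ and the action on $\mathbb{R}^n$ is trivial. So the weights have the form $\pm(\epsilon_i-\epsilon_j)$, each edge $(i\,j)$ being used at most once. Consider the edges that have nonzero coefficients in a nontrivial linear relation between the weights. They form a graph with no vertex $i$ of degree one, since $\epsilon_i$ has to cancel. This graph contains a cycle, so it has at least $g$ edges.
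\end{proof}

Propositions~\ref{propFaces}--\ref{propIndependent} give items~1--5 respectively, and Theorem~\ref{thmMain} is proved.

\begin{rem}
Smoothness of $M$ was used only in Proposition~\ref{propIndependent}. With the same definition of faces, item~1 holds for every simple spectrum. Connectedness of $\Gamma$ was used only to provide $\Cl_\Gamma$ with a greatest element.
\end{rem}

\begin{rem}
Avoiding geometric lattices in Proposition~\ref{propCore} also bypasses a small inaccuracy. The proof of~\cite[Lemma~2.12]{AB} assumes that the order dual of a geometric lattice is geometric. This fails for the partition lattice of $\{1,2,3,4\}$: in its dual, the atoms $12|34$ and $13|24$ have a join of rank $3$. The statement of that lemma is nevertheless correct, since every flat is an intersection of hyperplanes.
\end{rem}

\end{document}
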